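\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{corstar}[thmstar]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
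\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
{\LARGE\bf Sharp rigidity for crossed products of actions\\[0.5ex] of Baumslag-Solitar groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Suppose that two nonamenable Baumslag-Solitar groups act on amenable tracial von Neumann algebras with stably isomorphic crossed products. Meesschaert proved that if both actions satisfy an aperiodicity condition, then the groups are isomorphic, up to a sign in the unimodular case. We prove that it suffices to impose the condition on one of the actions, and that the sign cannot be recovered, even from the orbit equivalence relation. Both results follow from a theorem that assumes no aperiodicity. Every free probability measure preserving action has a canonical quotient on which the Schlichting completion acts, and we determine exactly which pairs of such quotients arise from stably isomorphic crossed products. We also treat generalized Baumslag-Solitar groups and their products.
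\end{abstract}

\section*{Introduction}

A trace preserving action of a countable group $\Gamma$ on a tracial von Neumann algebra $P$ gives rise to the crossed product $P\rtimes\Gamma$. The main examples have $P=L^\infty(X)$ for an essentially free probability measure preserving (\emph{pmp}) action $\Gamma\actson X$. We study how much of $\Gamma$ can be read off from $P\rtimes\Gamma$ when $\Gamma$ is a Baumslag-Solitar group
$$\BS(n,m)=\langle a,b\mid ba^nb^{-1}=a^m\rangle,\qquad 2\leq n\leq |m|.$$
These parameters list every nonamenable Baumslag-Solitar group exactly once.

The known rigidity results assume that $\langle a\rangle$ acts \emph{aperiodically}, meaning that its finite index subgroups are ergodic. Kida \cite{Ki11}, for most parameters, and Houdayer and Raum \cite{HR13}, in general, proved that a stable orbit equivalence between two such actions determines $(n,m)$, except for the sign of $m$ when $n=|m|$. Meesschaert \cite{Me15} reached the same conclusion from a stable isomorphism of the crossed products, and allowed amenable algebras $P$. Some hypothesis is needed: Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW26} recently showed that all $\BS(n,m)$ with $2\leq n<|m|$ are measure equivalent. This leaves three questions. Must both actions be aperiodic? Can the sign be recovered? What survives for arbitrary free actions? We answer all three.

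Let $\Lambda<\Gamma$ be an almost normal subgroup, such as $\langle a\rangle<\BS(n,m)$. Its \emph{Schlichting completion} $G$ is the closure of the image of $\iota:\Gamma\to\operatorname{Sym}(\Gamma/\Lambda)$. Given $\Gamma\actson P$, put $M=P\rtimes\Gamma$. Let $B\subset M$ be the von Neumann algebra generated by the relative commutants $(P\rtimes\Lambda_0)'\cap M$, where $\Lambda_0$ runs over the finite intersections of conjugates of $\Lambda$. We call the action
\begin{itemize}
\item \emph{weakly aperiodic} if $B=\C1$;
\item \emph{weakly free} if $B\subset P\rtimes\Ker\iota$.
\end{itemize}
For $\BS(n,m)$, weak aperiodicity is the irreducibility hypothesis of \cite{Me15}. Every essentially free pmp action is weakly free, and it is weakly aperiodic if $\Lambda$ acts aperiodically.

Our first result is the optimal form of the main theorem of \cite{Me15}.

\begin{thmstar}\label{thm.A}
For $i=1,2$, let $\Gamma_i=\BS(n_i,m_i)$ with $2\leq n_i\leq|m_i|$. The following are equivalent.
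\begin{enumerate}
\item There are trace preserving actions $\Gamma_i\actson P_i$ on amenable tracial von Neumann algebras, the first weakly aperiodic and the second arbitrary, whose crossed products are stably isomorphic II$_1$ factors.
\item There are orbit equivalent essentially free pmp actions $\Gamma_i\actson X_i$ such that both $\langle a_1\rangle$ and $\langle a_2\rangle$ act aperiodically.
\item Either $(n_1,m_1)=(n_2,m_2)$, or $n_1=|m_1|=n_2=|m_2|$.
\end{enumerate}
In the situation of 1, the second action is automatically weakly aperiodic.
\end{thmstar}

As far as we know, the implication $1\Rightarrow3$ is new even for stable orbit equivalence. The implication $3\Rightarrow2$ shows that the ambiguity of sign in \cite{HR13,Me15} cannot be removed.

A \emph{generalized Baumslag-Solitar (GBS) group of rank $d\geq1$} is a group with a cocompact action on a tree, without inversions, whose vertex and edge stabilizers are isomorphic with $\Z^d$. We take the tree minimal and let $\Lambda$ be a vertex group. For a direct product of GBS groups, $\Lambda$ is a product of vertex groups. We write $\Rad$ for the amenable radical.

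\begin{thmstar}\label{thm.B}
Let $\Gamma_1=\Gamma_1^1\times\cdots\times\Gamma_1^k$ and $\Gamma_2=\Gamma_2^1\times\cdots\times\Gamma_2^l$ be products of nonamenable GBS groups of rank one. The following are equivalent.
\begin{enumerate}
\item Statement 1 of Theorem \ref{thm.A} holds for $\Gamma_1$ and $\Gamma_2$.
\item There are stably orbit equivalent essentially free ergodic pmp actions $\Gamma_i\actson X_i$ such that $\Lambda_1$ acts aperiodically.
\item We have $k=l$ and, after a permutation, each $\Gamma_1^j/\Rad(\Gamma_1^j)$ is isomorphic with a finite index subgroup of $\Gamma_2^j/\Rad(\Gamma_2^j)$.
\end{enumerate}
\end{thmstar}

We now drop aperiodicity. For a weakly free action, $B=L^\infty(Z)$ is abelian and carries a pmp action $G\actson Z$, which we call the \emph{elliptic quotient}. For a free action on $X$, it is the largest quotient of $X$ on which the action extends continuously to $G$.

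We say that two pmp actions $G_1\actson Z_1$ and $G_2\actson Z_2$ are \emph{coupled} if there is a nonsingular action of $G_1\times G_2$ on a standard measure space $\Omega$ such that
$$\Omega\cong G_1\times Z_2\ \text{ as a $G_1$-space},\qquad \Omega\cong G_2\times Z_1\ \text{ as a $G_2$-space}.$$
Here each group translates the first coordinate, and the actions induced on $\Omega/G_1=Z_2$ and $\Omega/G_2=Z_1$ are required to be the given ones. Thus $\Omega$ is a measure equivalence coupling with prescribed quotients.

\begin{thmstar}\label{thm.C}
Let $\Gamma_1,\Gamma_2$ be finite products of nonamenable GBS groups of arbitrary ranks.
\begin{enumerate}
\item Let $\Gamma_i\actson P_i$ be trace preserving actions on amenable tracial von Neumann algebras whose crossed products are stably isomorphic II$_1$ factors. If the first action is weakly free, then so is the second, and their elliptic quotients are coupled.
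\item Conversely, let $\Gamma_1,\Gamma_2$ be GBS groups of rank one. Any two coupled ergodic pmp actions $G_i\actson Z_i$ are the elliptic quotients of orbit equivalent essentially free ergodic pmp actions $\Gamma_i\actson X_i$.
\end{enumerate}
\end{thmstar}

A GBS group of rank one has a modular homomorphism $\delta:\Gamma\to\Q^\times$, and is called \emph{unimodular} if $|\delta|=1$. The \emph{flow} of $\Gamma\actson X$ is the Mackey range of $\log|\delta|$. For Baumslag-Solitar groups, Kida \cite{Ki11} showed that it is invariant under stable orbit equivalence.

\begin{corstar}\label{cor.D}
Essentially free ergodic pmp actions of nonamenable GBS groups of rank one with stably isomorphic crossed products have isomorphic flows. Two such groups admit such a pair of actions if and only if they are measure equivalent, that is, if and only if both or neither of them are unimodular.
\end{corstar}

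The last equivalence in the corollary is the classification of \cite{Ki11,GPTTW26}.

We briefly describe the proofs. Put $N_i=P_i\rtimes\Lambda_i$. As in \cite{Me15}, one needs that $N_1$ and $N_2$ intertwine into each other. We derive this from a theorem of Brothier, Deprez and Vaes \cite{BDV17} in Section \ref{sec.inter}. Without aperiodicity, $N_1$ and $N_2$ need not be conjugate. We therefore consider the bimodule endomorphisms of the equivalence bimodule over smaller and smaller finite index subalgebras of $N_1$ and $N_2$. They generate a von Neumann algebra with an action of $G_1\times G_2$, whose center is the coupling.

This is our main technical result, Theorem \ref{thm.tech}. It applies to every almost normal subgroup whose completion has trivial amenable radical. For these it answers the question, raised in the introduction of \cite{Me15}, whether the invariant of \cite{HR13} extends to II$_1$ factors. Related earlier ideas are \cite[Lemma 8.4]{IPP08}, for regular subfactors, and the von Neumann couplings of \cite{IPR19}.

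For the converse, we start from the affine action of a GBS group on $\R$, which was used to build couplings in \cite{Ki11,GPTTW26}. To overcome the signs, we replace the line by a space of random rearrangements of the line.

\section{Preliminaries}

Von Neumann algebras have separable predual and locally compact groups are second countable. We write $dg$ and $|\cdot|$ for left Haar measure. Continuous actions on abelian von Neumann algebras are realized as nonsingular Borel actions. We use Popa's intertwining relation $\prec$ from \cite{Po03}, in the form recalled in \cite[Section 1.2]{Me15}.

\subsection{Schlichting completions and couplings}

Let $\Lambda<\Gamma$ be almost normal, and let $K<G$ be the closure of $\iota(\Lambda)$. For an open subgroup $L<G$, put $\Gamma_L=\iota^{-1}(L)$ and $N_L=P\rtimes\Gamma_L$. Then $\Gamma_K=\Lambda$ and $\Gamma/\Gamma_L=G/L$.

The finite intersections of conjugates of $K$ form a neighborhood basis of $e$. So $B$ is generated by the directed family $N_L'\cap M$, with $L$ compact open. The action of $\Gamma$ on $B$ by conjugation extends to a continuous trace preserving action of $G$, with $B^L=N_L'\cap M$. In the weakly free case, $B\subset N_L$ for all $L$, so that $B$ is abelian.

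For any continuous action of $G$ on a von Neumann algebra $A$, averaging shows that $\bigcup_LA^L$ is weakly dense in $A$.

\begin{lemma}\label{lem.point}
Let $G_1,G_2$ be totally disconnected. If the action of $G_1$ on a point is coupled with $G_2\actson Z_2$, then $G_1$ is isomorphic with a closed subgroup $H<G_2$ such that $Z_2\cong G_2/H$.
\end{lemma}
\begin{proof}
We have $\Omega=G_2$. Since $G_1$ acts freely and commutes with left translations, $g\omega=\omega\rho(g)^{-1}$ for a continuous injective homomorphism $\rho:G_1\to G_2$. Since $\Omega\cong G_1\times Z_2$, there is a nonzero $f\in L^\infty(G_2)^+$ such that $\int f(\omega\rho(g))\,dg$ is essentially bounded. After averaging over the left translations by a compact open subgroup $L$, we may assume that $f\geq1_{Lh}$ for some $h$. Then the open subgroup $\rho^{-1}(h^{-1}Lh)$ has finite Haar measure, so it is compact. Thus $\rho$ is proper, and we take $H=\rho(G_1)$.
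\end{proof}

\subsection{Generalized Baumslag-Solitar groups}\label{sec.gbs}

Let $\Gamma$ be a nonamenable GBS group with minimal tree $T$. The tree is locally finite and $G$ is the closure of the image of $\Gamma$ in $\Aut(T)$. The action is of general type: it has no invariant vertex, end or line. Every compact subgroup of $G$ fixes a vertex.

We use the following standard facts. If a subgroup of $\Aut(T)$ is minimal and of general type, then so are its finite index subgroups and its nontrivial normal subgroups. Such a group has trivial centralizer and contains a discrete nonabelian free group. In particular, two nontrivial normal subgroups never commute. It follows that $G$ has trivial amenable radical and that $\Ker\iota=\Rad(\Gamma)$. These two properties pass to finite products.

Now assume that $\Gamma$ has rank one, with $\Lambda=\Gamma_o=\langle a\rangle$. The stabilizers $\Gamma_x$ of the vertices and edges are commensurable. They embed into $\Q$ in a unique way that is compatible with inclusions and sends $a$ to $1$. Let $a_x$ be the generator of $\Gamma_x$ whose image $r_x$ is positive. Conjugation by $g\in\Gamma$ becomes multiplication by a number $\delta(g)\in\Q^\times$. The homomorphism $\delta$ extends continuously to $G$, where it is trivial on compact subgroups.

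Lift a maximal subtree of $\Gamma\backslash T$ to a subtree $T_0\ni o$. Lift each remaining edge to an edge $e$ from a vertex $v\in T_0$ to a vertex $t_ew$, with $w\in T_0$ and $t_e\in\Gamma$. By Bass-Serre theory, $\Gamma$ is generated by the $a_v$, $v\in T_0$, and the $t_e$, with defining relations
\begin{equation}\label{eq.pres}
a_v^{[\Gamma_v:\Gamma_e]}=a_w^{[\Gamma_w:\Gamma_e]}\quad(e=(v,w)\subset T_0),\qquad
t_e^{-1}a_v^{[\Gamma_v:\Gamma_e]}t_e=a_w^{\sgn\delta(t_e)\,[\Gamma_{t_ew}:\Gamma_e]}.
\end{equation}
Sending $a_v$ to translation by $r_v$ and $t_e$ to multiplication by $\delta(t_e)$ defines an affine action $\pi$ of $\Gamma$ on $\R$ with linear part $\delta$ (cf.\ \cite{CV15}). The diagonal action of $\Gamma$ on $G\times\R$ is free, with fundamental domain $K\times[0,1)$.

\begin{lemma}\label{lem.local}
Let $S$ be the finite set of primes $p$ such that $|\delta|_p\not\equiv1$. The group $K$ is procyclic, and is the product of a finite group and $\prod_{p\in S}\Z_p$. Near the identity, conjugation by $g\in G$ is multiplication by $\delta(g)$. For $\BS(n,m)$, every prime dividing the index of an open subgroup of $K$ divides $nm$.
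\end{lemma}
\begin{proof}
The group $K$ is the completion of $\Lambda=\Z$ with respect to the subgroups $\Lambda\cap\Gamma_v=\bigcap_xr_x\Z$, where $x$ runs over the vertices and edges of the geodesic $[o,v]$. We have $r_{gx}=|\delta(g)|r_x$, and there are finitely many orbits. So the $p$-adic valuations of the $r_x$ are bounded above if and only if $p\notin S$, and they all vanish for almost every $p$. For $\BS(n,m)$, they vanish whenever $p\nmid nm$. The statement on conjugation holds on a finite index subgroup of $\Lambda$ when $g\in\Gamma$. It follows in general by density and because $K$ is abelian.
\end{proof}

Hence left translation by $g$ multiplies right Haar measure by $|\delta(g)|^{-1}$. If $\Gamma$ is unimodular, then $G=\Gamma/\Rad(\Gamma)$ is discrete and virtually free. Otherwise, $G$ is nondiscrete and $\iota$ is injective.

\subsection{Amenability}

The first part of the next theorem is in \cite{AEG94}, see also \cite[Corollary 5.3.33]{AR00}. The second is \cite[Theorem 1.4]{BDL14}.

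\begin{theorem}\label{thm.irs}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G\actson\Omega$ is nonsingular and there is an equivariant conditional expectation $L^\infty(G\times\Omega)\to L^\infty(\Omega)$, then almost every stabilizer is amenable.
\item A random closed subgroup of $G$ that has a conjugation invariant law and is almost surely amenable lies almost surely in the amenable radical.
\end{enumerate}
\end{theorem}

Let $\Phi:M\to M\ovt L(G)$ be a coaction on a tracial von Neumann algebra $(M,\tau)$, and let $A\subset pMp$. Following \cite{BDV17}, $A$ \emph{can be $\Phi$-embedded} if the bimodule $\Phi(p)(L^2(Mp)\otimes L^2(G))$, with $x\cdot\xi\cdot y=\Phi(x)\xi(y\otimes1)$, has a nonzero $A$-central vector. It is \emph{$\Phi$-amenable} if there is a $\Phi(A)$-central positive functional $\varphi$ on $\Phi(p)(M\ovt\mathrm B(L^2(G)))\Phi(p)$ with $\varphi\circ\Phi=\tau$ on $pMp$. Amenable subalgebras are $\Phi$-amenable.

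\begin{theorem}[{\cite[Theorem F and Examples D]{BDV17}}]\label{thm.bdv}
Assume that $G$ acts metrically properly on a tree. If $A\subset pMp$ is $\Phi$-amenable, then $A$ can be $\Phi$-embedded or $\mathcal N_{pMp}(A)''$ is $\Phi$-amenable.
\end{theorem}

\section{Coupling the elliptic quotients}

An \emph{equivalence bimodule} between II$_1$ factors is a bimodule on which the two actions are each other's commutant. Such a bimodule exists precisely when the factors are stably isomorphic. The following theorem makes no amenability assumption on $P_i$ or $\Lambda_i$.

\begin{theorem}\label{thm.tech}
For $i=1,2$, let $\Lambda_i<\Gamma_i$ be an almost normal subgroup whose Schlichting completion $G_i$ has trivial amenable radical. Let $M_i=P_i\rtimes\Gamma_i$ be a II$_1$ factor and put $N_i=P_i\rtimes\Lambda_i$. Let $\cH$ be an $M_1$-$M_2$-equivalence bimodule. Assume that $\cH$ has a nonzero $N_1$-$N_2$-subbimodule of finite left dimension, and also one of finite right dimension.

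If $\Gamma_1\actson P_1$ is weakly free, then so is $\Gamma_2\actson P_2$, and the elliptic quotients are coupled. In particular, if both actions are weakly aperiodic, then $G_1\cong G_2$.
\end{theorem}
\begin{proof}
Since $M_2^{\rm op}=P_2^{\rm op}\rtimes\Gamma_2$, we may assume that $M_1,M_2\subset\mathrm B(\cH)$ with $M_1'=M_2$. Write $\Gamma=\Gamma_1\times\Gamma_2$, $G=G_1\times G_2$, $K=K_1\times K_2$ and $u_\gamma=u_{\gamma_1}u_{\gamma_2}$. Define
$$\cD=\bigl\{F\in L^\infty(G)\ovt(P_1'\cap P_2')\bigm| F(\iota(\gamma)\,\cdot)=u_\gamma F(\cdot)u_\gamma^*\text{ for all }\gamma\in\Gamma\bigr\}.$$
Right translation gives a continuous action $\sigma$ of $G$ on $\cD$. For open subgroups $L_i<G_i$, evaluation at $e$ identifies
\begin{equation}\label{eq.fixed}
\cD^{L_1\times L_2}=N_{1,L_1}'\cap N_{2,L_2}'.
\end{equation}
These identifications respect inclusions and turn $\sigma_{\iota(\gamma)}$ into $\Ad u_\gamma$. In particular, $\cD^G=\C1$.

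An element $F\in\cD^{G_2}$ takes values in $M_1$, and $\tau_1(F(g))$ is almost everywhere constant because $\iota(\Gamma)$ is dense. This defines a faithful normal trace on $\cD^{G_2}$. It agrees with $\tau_1$ on the dense subalgebra $\bigcup_LN_{1,L}'\cap M_1$. So $\cD^{G_2}=B_1$, and similarly $\cD^{G_1}=B_2$. If the $i$-th action is weakly free, then $B_i$ lies in every $N_{i,L}$, so that $B_i\subset\cZ(\cD)$ by (\ref{eq.fixed}).

Define the faithful normal operator valued weights $\cT_i(x)=\int_{G_i}\sigma_g(x)\,dg$, and put
$$\Tr_1=\tau_2\circ\cT_1,\qquad\Tr_2=\tau_1\circ\cT_2.$$
Every $\sigma_g$ multiplies $\Tr_i$ by a constant, which equals $1$ for $g\in K$. Let $E:\cD\to\cD^K$ be the average over $K$. It preserves both weights.

\medskip
\textbf{Claim 1. Each $\Tr_i$ is a trace on $\cD$ and is semifinite on $\cD^K$.}

Let $L_1,L_2$ be compact open. For a positive $x\in\cD^{L_1\times L_2}$, we have
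$$\Tr_1(x)=|L_1|\;\tau_2\Bigl(\sum_{\gamma\in\Gamma_1/\Gamma_{1,L_1}}u_\gamma xu_\gamma^*\Bigr).$$
The $u_\gamma^*$ form an orthonormal basis of $M_1$ as a left $N_{1,L_1}$-module. So the right hand side is a multiple of the canonical trace on $N_{1,L_1}'$, which measures dimension over $N_{1,L_1}$.

By hypothesis, there is thus a nonzero projection $e\in\cD^K$ with $\Tr_1(e)<\infty$. The projections $\sigma_g(e)$ have supremum $1$, since $\cD^G=\C1$. The elements $E(\sigma_g(e))$ therefore have finite weight, and their supports have supremum $1$. So there are projections $e_n\uparrow1$ in $\cD^K$ with $\Tr_1(e_n)<\infty$.

By density, $\Tr_1$ is a finite normal trace on each $e_n\cD e_n$. For $x\in\cD^+$, the numbers $\Tr_1(e_nxe_n)=\Tr_1(e_nE(x)e_n)$ increase to $\Tr_1(x)$. Hence
$$\Tr_1(x^*x)=\sup_{n,k}\Tr_1(e_nx^*e_kxe_n)=\sup_{n,k}\Tr_1(e_kxe_nx^*e_k)=\Tr_1(xx^*).$$
The same argument applies to $\Tr_2$.

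\medskip
\textbf{Claim 2. For every open subgroup $L<K_2$, the algebra $\cD^L$ is finite of type I.}

The argument is a variant of the multiplicity bound of \cite{HLS81}. On $\cD^L$, we have $\cT_2=|L|\sum_{h\in G_2/L}\sigma_h$. Since $\cT_2$ takes values in the central subalgebra $B_1$ and $\Tr_2$ is a trace, $\cT_2$ is tracial.

Let $e\in\cD^L$ be a projection with $\cT_2(e)\leq c$ for some $c<\infty$. Such projections have supremum $1$: cut projections of finite trace by spectral projections of their image under $\cT_2$. Let $z$ be the central support of $e$ in $\cD^L$. Suppose that $z\cD^L$ contains a nonzero system of $k\times k$ matrix units $(f_{ij})$. After shrinking it, we may assume that $f_{11}$ is equivalent with a subprojection of $e$. Traciality gives $\cT_2(f_{ij})=0$ for $i\neq j$, and $\cT_2(f_{ii})\leq c$. The matrix $X=[f_{ij}]$ is positive and has norm $k$, while
$$|L|\,X\leq|L|\sum_{h\in G_2/L}(\id\otimes\sigma_h)(X)=(\id\otimes\cT_2)(X)\leq c.$$
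So $k\leq c/|L|$. Therefore $z\cD^L$ is finite of type I, and the claim follows.

\medskip
By Claim 2, the subalgebras $B_2^L\subset\cD^L$ are of type I. So $B_2$ is amenable. It is normalized by $\Gamma_2$, and Lemma \ref{lem.aho} below gives $B_2\subset P_2\rtimes\Rad(\Gamma_2)$. The closure of $\iota(\Rad(\Gamma_2))$ is an amenable normal subgroup of $G_2$, hence trivial. Thus the second action is weakly free. From now on, the hypotheses are symmetric and both $B_i=L^\infty(Z_i)$ are central in $\cD$.

Write $\cZ(\cD)=L^\infty(\Omega)$. Choose open subgroups $L_n<K_2$ decreasing to $\{e\}$ and put $\cA_n=\cZ(\cD^{L_n})$. The algebra $\cA_n$ commutes with $\cD^{L_k}$ for $k\leq n$. So the $\cA_n$ generate an abelian, $G_1$-invariant algebra $\cA=L^\infty(Y)$. It contains $\cZ(\cD)$, because $\cZ(\cD)^{L_n}\subset\cA_n$. We get a $G_1$-equivariant quotient map $q:Y\to\Omega$.

A semifinite trace on a finite type I algebra is semifinite on its center. So we can take a $K_1$-invariant $f\in\cA_n^+$ with full support and $\Tr_1(f)<\infty$. Then $f_n=f/\cT_1(f)$ is a positive $K_1$-invariant function affiliated with $\cA_n$, and
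\begin{equation}\label{eq.fn}
\int_{G_1}\sigma_g(f_n)\,dg=1.
\end{equation}

\textbf{Claim 3. The action $G_1\actson\Omega$ is essentially free.}

Define
$$\Psi_n:L^\infty(G_1\times\Omega)\to\cA_n\vee\cZ(\cD):\quad\Psi_n(F)=\int_{G_1}F(g,\cdot)\,\sigma_g(f_n)\,dg.$$
These maps are unital, positive, $\cZ(\cD)$-linear and $G_1$-equivariant. A pointwise weak$^*$ limit point takes values in the commutant of every $\cD^{L_k}$. It is thus an equivariant conditional expectation onto $L^\infty(\Omega)$. By Theorem \ref{thm.irs}, the stabilizer $H_\omega<G_1$ is amenable for almost every $\omega$.

The Borel map $\omega\mapsto H_\omega$ is $G_2$-invariant, so it factors through $Z_1$. It is $G_1$-equivariant, and $Z_1$ has a $G_1$-invariant probability measure. By the second part of Theorem \ref{thm.irs}, $H_\omega$ is almost surely trivial.

\medskip
\textbf{Claim 4. We have $\Omega\cong G_1\times Z_2$ as $G_1$-spaces.}

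By (\ref{eq.fn}), for almost every $y\in Y$, the function $g\mapsto f_1(g^{-1}y)$ on $G_1/K_1$ attains its maximum on a nonempty finite set. This set depends equivariantly on $y$. There are countably many nonempty finite subsets of $G_1/K_1$, and their stabilizers are compact. Borel actions of compact groups have Borel transversals. Hence $G_1\actson Y$ has a Borel transversal $Y_0$, up to a null set. The action is essentially free by Claim 3, so that $Y\cong G_1\times Y_0$.

Since $B_2\subset\cA\subset\cD$, we have $L^\infty(Y_0)=\cA^{G_1}=B_2\subset L^\infty(\Omega)$. So $Y_0=Z_2$, and on a conull subset of $Y$ the point $q(y)$ determines the orbit of $y$. By Claim 3, $q$ is injective on a conull subset. This proves the claim.

\medskip
By symmetry, also $\Omega\cong G_2\times Z_1$ as $G_2$-spaces. The induced actions on $Z_1$ and $Z_2$ are the actions on $B_1$ and $B_2$, so $\Omega$ is the required coupling. The last statement of the theorem follows from Lemma \ref{lem.point}.
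\end{proof}

It remains to prove the lemma used above. For $P=\C$ it is due to Amrutam, Hartman and Oppelmayer \cite{AHO23}, following an idea of \cite{BC14}. See \cite{Zh24} for crossed products.

\begin{lemma}\label{lem.aho}
An amenable von Neumann subalgebra $B\subset M=P\rtimes\Gamma$ that is normalized by $\Gamma$ is contained in $P\rtimes\Rad(\Gamma)$.
\end{lemma}
\begin{proof}
Let $X$ be the Furstenberg boundary of $\Gamma$. The kernel of $\Gamma\actson X$ is $\Rad(\Gamma)$ by \cite{Fu03}. Fix $x_0\in X$, and let $f\in C(X)$ act on $L^2(M)$ as the scalar $f(gx_0)$ on $L^2(P)u_g$. Then $f$ commutes with $P$ and $u_g^*fu_g=f(g\,\cdot)$.

The $B$-central states on $\mathrm B(L^2(M))$ that restrict to $\tau$ on $M$ form a nonempty, weak$^*$ compact, convex, $\Gamma$-invariant set. Since $X$ is a boundary, every Dirac mass on $X$ is the restriction of such a state.

Given $g\notin\Rad(\Gamma)$, choose $x$ with $gx\neq x$. Let $\xi$ be the GNS vector of such a state restricting to evaluation at $x$. For $w\in\mathcal U(B)$, $y\in P$ and $f\in C(X)$, we get
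$$fw\xi=f(x)\,w\xi\qquad\text{and}\qquad fyu_g\xi=f(gx)\,yu_g\xi.$$
So $w\xi\perp yu_g\xi$, that is, $\tau(w^*yu_g)=0$.
\end{proof}

\section{Intertwining the canonical subalgebras}\label{sec.inter}

\begin{proposition}\label{prop.inter}
Let $\Gamma_1,\Gamma_2$ be finite products of nonamenable GBS groups. Let $M_i=P_i\rtimes\Gamma_i$ be II$_1$ factors, with $P_1$ amenable. If $M_1=pM_2p$, then $N_1\prec_{M_2}N_2$.
\end{proposition}
\begin{proof}
Write $G_2=G^1\times\cdots\times G^l$ and $K_2=K^1\times\cdots\times K^l$, with corresponding homomorphisms $\iota^j:\Gamma_2\to G^j$. Put $N^j=P_2\rtimes(\iota^j)^{-1}(K^j)$. We first fix $j$ and prove that $N_1\prec N^j$.

Consider the coaction $\Phi(xu_g)=xu_g\otimes\lambda_{\iota^j(g)}$ of $G^j$ on $M_2$. If $A\subset pM_2p$ can be $\Phi$-embedded, then $A\prec N^j$. Indeed, average a central vector over the right translations by a small open subgroup $L<K^j$. This gives a nonzero $A$-central vector in
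$$L^2(M_2)\otimes\ell^2(G^j/L)\cong L^2(M_2)\otimes_QL^2(M_2),\qquad Q=P_2\rtimes(\iota^j)^{-1}(L)\subset N^j.$$

Suppose that $N_1\not\prec N^j$. The group $\Lambda_1$ is finitely generated abelian. Let $\Sigma_n$ be the centralizer in $\Gamma_1$ of the subgroup $n!\Lambda_1$. The increasing union $\Sigma=\bigcup_n\Sigma_n$ contains $\Lambda_1$, and it is normal because $\Lambda_1$ is almost normal.

The algebra $P_1\rtimes n!\Lambda_1$ is amenable and has finite index in $N_1$. By \cite[Lemma 1.5]{Me15}, it cannot be $\Phi$-embedded. So $P_1\rtimes\Sigma_n$ is $\Phi$-amenable by Theorem \ref{thm.bdv}. A weak$^*$ limit point of the corresponding functionals restricts to the trace and is central for every $\Phi(P_1\rtimes\Sigma_n)$. By the Cauchy-Schwarz inequality, it shows that $P_1\rtimes\Sigma$ is $\Phi$-amenable.

The algebra $P_1\rtimes\Sigma$ contains $N_1$, so it cannot be $\Phi$-embedded either. It is regular in $pM_2p$, and Theorem \ref{thm.bdv} now shows that $pM_2p$ is $\Phi$-amenable. Since $M_2$ is a factor, we obtain a $\Phi(M_2)$-central state on $M_2\ovt\mathrm B(L^2(G^j))$. Its restriction to the uniformly continuous functions on $G^j$ is invariant under a dense subgroup, hence under $G^j$. This contradicts the nonamenability of $G^j$.

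So $N_1\prec N^j$ for all $j$. Since $N_1$ is quasi-regular in the factor $pM_2p$, we even have $N_1q\prec N^j$ for every nonzero projection $q\in N_1'\cap pM_2p$, by \cite[Lemma 1.9]{Me15}. For $F\subset\Gamma_2$, let $e_F$ be the projection of $L^2(M_2)$ onto the closed span of the $P_2u_g$, $g\in F$. By \cite[Lemma 2.5]{Va10}, there are sets $F_j\subset\Gamma_2$ with $\iota^j(F_j)$ relatively compact such that
$$\|w-e_{F_j}(w)\|_2\leq\|p\|_2/(2l)\quad\text{for all }w\in\mathcal U(N_1).$$
The set $F=\bigcap_jF_j$ is contained in finitely many cosets of $\Lambda_2$, and $\|e_F(w)\|_2\geq\|p\|_2/2$ for all $w\in\mathcal U(N_1)$. By Popa's criterion, $N_1\prec N_2$.
\end{proof}

\section{Realizing couplings by orbit equivalences}

Let $\mathcal G$ be the group of pairs $A=(A_1,A_2)$ of affine bijections of $\R$ whose slopes have the same absolute value, denoted by $\lambda(A)$. It contains the translation group $\R^2$. It also contains the reflection of each coordinate separately, which is what allows us to change signs.

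\begin{lemma}\label{lem.W}
There are a Borel action of $\mathcal G$ on a nonatomic standard $\sigma$-finite measure space $(W,\nu)$ and measurable functions $s_1,s_2:W\to\R$ with the following properties.
\begin{enumerate}
\item We have $\nu(AU)=\lambda(A)\nu(U)$ for $A\in\mathcal G$ and Borel sets $U\subset W$.
\item Each $s_i$ pushes $\nu$ forward to Lebesgue measure. Moreover, $s_1(Aw)=A_1s_1(w)$ if $A_2(0)=0$, and $s_2(Aw)=A_2s_2(w)$ if $A_1(0)=0$.
\item Every lattice in $\R^2$ acts ergodically on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We shuffle a random binary subdivision of the line by independent signs. A similar shuffle appears in the construction of the separable permuton \cite{Ma20}.

Let $(W_0,\nu_0)$ be the probability space of a Poisson process $\Pi$ on $\R\times(0,\infty)$ with intensity $dx\,dt$, whose points $p$ carry independent fair signs $\varepsilon_p$. For $p=(x,t)\in\Pi$, let $I_p$ be the largest open interval around $x$ over which no point of $\Pi$ is lower than $p$. Almost surely, these intervals are bounded, are nested or disjoint, and exhaust $\R$. Moreover, $I_p\setminus\{x\}$ consists of two such intervals, the \emph{children} of $I_p$. The first coordinates of $\Pi$ form a countable dense set, whose complement we denote by $\R'$.

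For distinct $y,y'\in\R'$, let $p(y,y')$ be the lowest point of $\Pi$ between them. Define a linear order on $\R'$ by
$$y\lhd y'\quad\Longleftrightarrow\quad\varepsilon_{p(y,y')}\,(y'-y)>0.$$
In other words, the two children of $I_p$ are interchanged when $\varepsilon_p=-1$. Each $I_p\cap\R'$ is an interval for this order. The set of points between two distinct points has finite positive Lebesgue measure. Almost surely, both half-lines of the order have infinite measure. Indeed, along an increasing chain of intervals $I_p$, the added pieces have infinite total length and are placed on either side independently.

Let $\phi:\R'\to\R$ be a map such that, for $y\lhd y'$, the difference $\phi(y')-\phi(y)$ is the measure of $\{z\mid y\lhd z\lhd y'\}$. It is injective and unique up to an additive constant. It maps each $I_p$ into an interval of the same length, which is subdivided by the intervals corresponding to the two children. These intervals exhaust $\R$ and become arbitrarily small. So $\phi$ preserves Lebesgue measure and has conull image.

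Let $W$ be the space of triples $w=(\Pi,\varepsilon,\phi)$. The fibers of $W\to W_0$ are copies of $\R$, and we let $\nu$ be the integral of their Lebesgue measures with respect to $\nu_0$. An element $A\in\mathcal G$ acts as follows:
\begin{itemize}
\item it moves the points of $\Pi$ by $(x,t)\mapsto(A_1x,t/\lambda(A))$;
\item it multiplies all signs by the sign of the product of the two slopes;
\item it replaces $\phi$ by $A_2\circ\phi\circ A_1^{-1}$.
\end{itemize}
This action preserves $\nu_0$ and scales the fibers by $\lambda(A)$, which proves 1. Put $s_1(w)=\phi^{-1}(0)$ and $s_2(w)=\phi(0)$. Both are defined almost everywhere, and on almost every fiber both have Lebesgue distribution. This gives 2.

To prove 3, note that the functions invariant under $0\times\R$ are the functions on $W_0$, where $\R\times0$ is mixing. So $\R^2$ is ergodic on $W$. The functions invariant under a lattice are spanned by eigenfunctions of $\R^2$. It therefore suffices to show that an $L^\infty$-eigenvalue $(\xi_1,\xi_2)$ must vanish.

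The eigenvalues form a group that is invariant under the coordinate reflections and under dilations. Thus $(2\xi_1,0)$ is an eigenvalue, and mixing forces $\xi_1=0$. If $\xi_2\neq0$, then every $(0,\xi)$ is an eigenvalue. By 1 and 2, the quotient $W/(\R\times0)$ is a standard probability space on which $0\times\R$ acts preserving the measure. It would have uncountably many orthogonal eigenfunctions, which is impossible.
\end{proof}

\begin{proposition}\label{prop.real}
Let $\Gamma_1,\Gamma_2$ be nonamenable GBS groups of rank one, and let $G_i\actson Z_i$ be coupled ergodic pmp actions. There are orbit equivalent essentially free ergodic pmp actions $\Gamma_i\actson X_i$ extending $\Gamma_i\actson Z_i$, such that $L^\infty(X_i)^{\Lambda_0}\subset L^\infty(Z_i)$ for every finite index subgroup $\Lambda_0<\Lambda_i$.
\end{proposition}
\begin{proof}
Let $\Omega$ be a coupling, with coordinate maps $p_i:\Omega\to G_i$. Normalize right Haar measure on $G_i$ so that $K_i$ has measure $1$. Let $\eta_1$ be the product measure on $\Omega\cong G_1\times Z_2$. It is invariant under $G_2$, and $g\in G_1$ multiplies it by $|\delta_1(g)|^{-1}$. Define $\eta_2$ in the same way. Then $\kappa=d\eta_2/d\eta_1$ satisfies
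\begin{equation}\label{eq.kappa}
\kappa(g_1g_2\omega)=|\delta_1(g_1)|\,|\delta_2(g_2)|^{-1}\,\kappa(\omega).
\end{equation}

Let $D_c$ be the dilation of $\R$ by $c$, and let $\pi_i$ be the affine actions of Section \ref{sec.gbs}. For $\gamma=(\gamma_1,\gamma_2)\in\Gamma_1\times\Gamma_2$, put
$$A(\gamma,\omega)=\bigl(\pi_1(\gamma_1),\;D_{\kappa(\gamma\omega)}\,\pi_2(\gamma_2)\,D_{\kappa(\omega)}^{-1}\bigr).$$
By (\ref{eq.kappa}), this is a cocycle with values in $\mathcal G$, and $\lambda(A(\gamma,\omega))=|\delta_1(\gamma_1)|$. Let $Y=[0,1]^{\Gamma_1\times\Gamma_2}$ be the Bernoulli shift. Define an action on $\Theta=\Omega\times W\times Y$ by
$$\gamma(\omega,w,y)=(\gamma\omega,\,A(\gamma,\omega)w,\,\gamma y).$$
It is essentially free and preserves the product of $\eta_1$, $\nu$ and the Bernoulli measure.

The map $(p_1(\omega),s_1(w))$ from $\Theta$ to $G_1\times\R$ is $\Gamma_1$-equivariant. The map $(p_2(\omega),s_2(w)/\kappa(\omega))$ to $G_2\times\R$ is $\Gamma_2$-equivariant. The preimages of $K_i\times[0,1)$ are thus fundamental domains for the $\Gamma_i$. Their measures are
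$$\eta_1(p_1^{-1}(K_1))=1\qquad\text{and}\qquad\int_{p_2^{-1}(K_2)}\kappa\,d\eta_1=\eta_2(p_2^{-1}(K_2))=1.$$

We claim that if $F\in L^\infty(\Theta)$ is invariant under a finite index subgroup $\Sigma<\Lambda_1\times\Lambda_2$, then $F$ depends only on $\omega$. The element $(a_1^r,a_2^s)$ acts on $W$ by the translation $(r,\kappa(\omega)s)$. The group $K=K_1\times K_2$ is abelian and preserves $\kappa$, so its action on the coordinate $\omega$ commutes with $\Sigma$. By averaging, it suffices to treat the case where $F$ is invariant in this coordinate under an open subgroup $L<K$.

Then, for almost every $\omega$, the function $F(\omega,\cdot,\cdot)$ is invariant under $\Sigma\cap\iota^{-1}(L)$. This group acts on $W$ as a lattice of $\R^2$, hence ergodically, and it is mixing on $Y$. The product of a mixing pmp action with an ergodic nonsingular action on a nonatomic space is ergodic \cite{SW82}. This proves the claim.

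Put $X_1=\Theta/\Gamma_2$ and $X_2=\Theta/\Gamma_1$. The claim gives
$$L^\infty(X_1)^{\Lambda_0}=L^\infty(\Omega)^{\Lambda_0\times\Gamma_2}=L^\infty(Z_1)^{\Lambda_0},$$
and similarly for $X_2$. In particular, $\Theta$ is an ergodic, essentially free measure equivalence coupling with fundamental domains of equal measure. The actions $\Gamma_i\actson X_i$ are therefore essentially free, ergodic and orbit equivalent, see \cite[Section 3]{Fu99}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm.C}]
Let $\cH$ be an equivalence bimodule. After tensoring $P_2$ with a matrix algebra, it takes the form $pL^2(M_2)$ with $M_1=pM_2p$. Proposition \ref{prop.inter} provides a nonzero $N_1$-$N_2$-subbimodule of finite right dimension. Applied to the contragredient bimodule, it provides one of finite left dimension. So part 1 follows from Theorem \ref{thm.tech}. Part 2 follows from Proposition \ref{prop.real}, since $B_i=L^\infty(Z_i)$ for the actions constructed there.
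\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.D}]
The flow of $\Gamma_i\actson X_i$ is the translation action on $L^\infty(X_i\times\R)^{\Gamma_i}$, where $\Gamma_i$ translates $\R$ by $\log|\delta_i|$. Since $\delta_i$ is trivial on $\Lambda_i$, this algebra equals $L^\infty(Z_i\times\R)^{G_i}$. For a coupling $\Omega$, the flow is thus the Mackey range of $\log|\delta_i|$, viewed as a cocycle of $G_1\times G_2\actson\Omega$. These two cocycles are cohomologous by (\ref{eq.kappa}), so the flows are isomorphic.

The two parts of Theorem \ref{thm.C} together show that the groups are measure equivalent. Conversely, measure equivalent groups have stably orbit equivalent essentially free ergodic actions, whose crossed products are stably isomorphic.
\end{proof}

In view of Lemma \ref{lem.point}, Theorems \ref{thm.A} and \ref{thm.B} now reduce to the study of closed subgroups of finite covolume.

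\begin{lemma}\label{lem.open}
Let $G=G^1\times\cdots\times G^l$ be a product of completions of nonamenable GBS groups of rank one. Let $H<G$ be a closed subgroup such that $G/H$ has an invariant probability measure. Then $H$ is open and has finite index.
\end{lemma}
\begin{proof}
Let $J_p$ be the set of $j$ with $|\delta^j|_p\not\equiv1$. By Lemma \ref{lem.local}, $G$ has an open subgroup $U=\prod_p\Z_p^{J_p}$. Near the identity, $g\in G$ acts on it by the diagonal matrix $\delta(g)=(\delta^j(g))_j$. We have $H\cap U=\prod_pU_p$ for submodules $U_p\subset\Z_p^{J_p}$. Each space $V_p=\Q_pU_p$ is invariant under $\delta(H)$.

The discrete group $\delta(G)/\delta(H)$ has an invariant probability measure, so it is finite. Hence, for $j\in J_p$, there is an $h\in H$ with $|\delta^j(h)|_p\neq1$ and $\delta^i(h)=1$ for $i\neq j$. It follows that $V_p$ is invariant under the coordinate projections. So $V_p=\Q_p^{I_p}$ for a subset $I_p\subset J_p$.

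The modular functions of $G$ and $H$ agree on $H$. This means that
$$\prod_p\;\prod_{j\in J_p\setminus I_p}|\delta^j(h)|_p=1\quad\text{for all }h\in H.$$
If $j\in J_p\setminus I_p$, the element $h$ chosen above violates this equality, by unique factorization. So $I_p=J_p$ for all $p$, and $H$ is open. The discrete space $G/H$ has an invariant probability measure and is therefore finite.
\end{proof}

\begin{lemma}\label{lem.recover}
Let $\Gamma_1,\Gamma_2$ be nonamenable GBS groups of rank one. Assume that $G_1$ is isomorphic with an open finite index subgroup $H<G_2$.
\begin{enumerate}
\item The group $\iota(\Gamma_1)$ is isomorphic with the finite index subgroup $\iota(\Gamma_2)\cap H$ of $\iota(\Gamma_2)$.
\item If $\Gamma_1$ and $\Gamma_2$ are Baumslag-Solitar groups, then $H=G_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $G_1$ with $H$, and let $T$ be the tree of $\Gamma_2$.

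1. This is clear if $G_2$ is discrete. Otherwise, $\Gamma_1$ and $\Gamma_2\cap H$ are dense subgroups of $H$. By density, they have the same quotient graph as $H$ and the same indices $[H_v:H_e]$. Both act on $T$ with infinite cyclic stabilizers. For $\Gamma_1$, this holds because each $H_v$ is an open subgroup of the stabilizer of a vertex in the tree of $\Gamma_1$.

By Lemma \ref{lem.local}, $\delta_i(h)=s/r$ is characterized by the identity $hx^rh^{-1}=x^s$ for all $x$ close to $e$. Hence $\delta_1=\delta_2$ on $H$. Write the presentation (\ref{eq.pres}) for both groups, using the same lifts in $T$. Corresponding stable letters differ by an element of a vertex stabilizer, so they have the same image under $\delta$. The two presentations therefore coincide.

2. Write $\Gamma_2=\BS(n,m)$. The tree $T$ has an invariant orientation. At each vertex $v$, the stabilizer $G_{2,v}$ is transitive on the $n$ edges in one direction and on the $|m|$ edges in the other.

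The group of continuous homomorphisms $H\to\Z$ has rank equal to the first Betti number of $H\backslash T$. Computing with the tree of $\Gamma_1$, we see that this rank is $1$. So $H\backslash T$ has as many edges as vertices. Each of its vertices has an incoming and an outgoing edge, hence exactly one of each.

Thus $H_v$ is also transitive on both sets of edges at $v$. Its index in the procyclic group $G_{2,v}$ is then coprime to $nm$. By Lemma \ref{lem.local}, $H_v=G_{2,v}$. Since $n,|m|\geq2$, this group fixes no vertex other than $v$. So the conjugacy classes of maximal compact subgroups of $H$ correspond to the vertices of $H\backslash T$. The same reasoning in the tree of $\Gamma_1$ shows that there is only one class. Hence $H$ is vertex transitive, and $H=G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
By \cite[Theorem B]{HR13}, statement 3 is equivalent with $G_1\cong G_2$.

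Assume 1. By Theorem \ref{thm.C} and Lemma \ref{lem.point}, the second action is weakly free and $Z_2=G_2/H$ for a closed subgroup $H\cong G_1$. By Lemmas \ref{lem.open} and \ref{lem.recover}, $H=G_2$. So 3 holds and the second action is weakly aperiodic.

Assume 3. Left and right translation on $\Omega=G_1\cong G_2$ couple the two actions on a point, and Proposition \ref{prop.real} gives 2. Finally, 2 implies 1 with $P_i=L^\infty(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Clearly 2 implies 1. Assume 1. As above, $G_1$ is identified with an open finite index subgroup $H=H^1\times\cdots\times H^k$ of $G_2$, where $H^i=G_1^i$.

The projection of $H$ to $G_2^j$ has finite index, so it has no two commuting nontrivial normal subgroups. Hence exactly one factor $H^{i(j)}$ projects nontrivially to $G_2^j$. The map $j\mapsto i(j)$ is surjective, and $H\cap G_2^j\subset H^{i(j)}$. The groups $H\cap G_2^j$ are nontrivial, are normal in $H$, and commute with each other. So no $H^i$ contains two of them, and $j\mapsto i(j)$ is a bijection. Therefore $H^{i(j)}$ is an open finite index subgroup of $G_2^j$, and Lemma \ref{lem.recover} gives 3.

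Assume 3. By taking products of actions, we may assume that $k=l=1$. A nonunimodular GBS group contains an element of infinite order with two conjugate powers whose exponents have different absolute values. So it is not virtually free, and the two groups are either both unimodular or both nonunimodular.

In the first case, $G_1$ is a finite index subgroup of $G_2$. Then $\Omega=G_2$ couples a point with $G_2/G_1$, and Proposition \ref{prop.real} gives 2. In the second case, $\Gamma_1$ is a finite index subgroup of $\Gamma_2$. We take a Bernoulli action of $\Gamma_1$ and induce it to $\Gamma_2$.
\end{proof}

When all the factors in Theorem \ref{thm.B} are Baumslag-Solitar groups, the second part of Lemma \ref{lem.recover} gives $G_1^j\cong G_2^j$ for every $j$. So the product theorem \cite[Theorem A]{HR13} also holds for crossed products, with aperiodicity assumed on one side only.

\section{Comments on the assumptions}

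Theorem \ref{thm.A} fails if no aperiodicity is assumed on either side, by \cite{GPTTW26}. It also fails if the $P_i$ are allowed to be nonamenable. Indeed, given weakly aperiodic actions of any two Baumslag-Solitar groups, $(P_1\rtimes\Gamma_1)\ovt(P_2\rtimes\Gamma_2)$ is the crossed product of a weakly aperiodic action of either group.

The assumption on the amenable radical cannot be dropped from Theorem \ref{thm.tech}. Take $\Lambda=\{e\}$ and an outer action of a finite group $\Gamma$ on the hyperfinite II$_1$ factor $R$. The action is weakly aperiodic and $R\subset R\rtimes\Gamma$ has finite index, but $R\rtimes\Gamma\cong R$ for every such $\Gamma$.

Finally, the converse in Theorem \ref{thm.C} is proved only for GBS groups of rank one. We do not know whether it holds for all couplings between products, or in higher rank.

\end{document}
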